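\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\setlist[enumerate]{label=(\roman*),itemsep=3pt}
\title{The minimum number of cycle lengths in a Hamiltonian graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $s(n,p)$ be the least number of different cycle lengths in a Hamiltonian
graph with $n$ vertices and $n+p$ edges. The bounds of Milans, Pfender,
Rautenbach, Regen and West on this function differ by a factor of two. We close
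the gap. For fixed $\eta>0$ and large $p$,
\[
  s(n,p)=\lfloor2\sqrt p\rfloor+1
\]
whenever $n\ge(4+\eta)\sqrt p$, and for odd $n$ whenever
$n\ge(2+\eta)\sqrt p$. We also find $s(n,p)$ asymptotically at every density
below Bondy's threshold: it is $(2+o(1))\sqrt p$ for odd $n$ and
$(1+o(1))\min\{2\sqrt p,n/2\}$ for even $n$.

Relative to a fixed Hamilton cycle, we show that a graph with few cycle lengths
has almost all its chords on a bounded number of short arcs. Shortcuts then
produce one range of long cycles and one range of short cycles, and the product
of their sizes bounds the number of chords. Near equality forces an almost
complete bipartite graph with one long path attached, where the remaining
chords can be counted exactly.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $s(G)$ for the number of
different lengths of cycles in $G$. The edges outside a given Hamilton cycle
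are its \emph{chords}. Let $s(n,p)$ be the minimum of $s(G)$ over all
Hamiltonian graphs with $n$ vertices and $n+p$ edges, that is, with $p$ chords.

Bondy \cite{Bondy} proved that a Hamiltonian graph with more than $n^2/4$ edges
has cycles of all lengths from $3$ to $n$. Thus $s(n,p)=n-2$ when
$n+p>n^2/4$. H\"aggkvist, Faudree and Schelp \cite{HFS} showed that more than
$(n-1)^2/4+1$ edges suffice if the graph is not bipartite.

Sparser Hamiltonian graphs can miss many lengths, and Jacobson and Lehel asked
how many must remain. Their conjecture that regular Hamiltonian graphs of
degree at least three have $\Omega(n)$ cycle lengths led to the bound
$n^{1-o(1)}$ of Buci\'c, Gishboliner and Sudakov \cite{BGS} for minimum degree
three. Two recent preprints \cite{Lin1,Lin2} obtain the linear bound. When
only the number of edges is prescribed, Milans, Pfender, Rautenbach, Regen and
West \cite{MPRRW} proved that
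\begin{equation}\label{eq:old}
  \sqrt p-\tfrac12\ln p-1<s(n,p)\le2\bigl\lceil\sqrt{p+1}\,\bigr\rceil .
\end{equation}
The graph $K_{n/2,n/2}$ attains the lower bound asymptotically, but only at the
single density $p\sim n^2/4$. In general \eqref{eq:old} leaves a factor of two
undecided. The minimum-degree results give orders of magnitude and do not
decide this factor, and we know of no improvement on it.

Our main result gives the exact value once $n$ is moderately large compared
with $\sqrt p$.

\begin{theorem}[Exact minimum]\label{thm:exact}
For every $\eta>0$ there is $p_0$ such that the following holds for $p\ge p_0$.
If
\begin{equation}\label{eq:range}
  n\ge(4+\eta)\sqrt p,
  \qquad\text{or}\qquad
  n\text{ is odd and }n\ge(2+\eta)\sqrt p,
\end{equation}
then $s(n,p)=\lfloor2\sqrt p\rfloor+1$.
\end{theorem}

The constants $4$ and $2$ in \eqref{eq:range} cannot be lowered. This follows
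from the bound $s(n,p)\le n-2$ and from our second result, which together with
Bondy's theorem covers all densities.

\begin{theorem}[All densities]\label{thm:asym}
As $p\to\infty$, uniformly over all $n$ with $n+p\le n^2/4$,
\[
  s(n,p)=(1+o(1))\cdot
  \begin{cases}
    2\sqrt p,& n\text{ odd},\\
    \min\{2\sqrt p,\,n/2\},& n\text{ even}.
  \end{cases}
\]
\end{theorem}

\begin{remark}[The density $1/16$]
Every Hamiltonian graph with at least $n^2/16$ edges therefore has
$(1/2-o(1))n$ cycle lengths, and no smaller constant than $1/16$ has this
property. For even $n$ the minimum stays near $n/2$ from $n^2/16$ edges up to
$n^2/4$ edges, and then jumps to $n-2$. For odd $n$ there is neither a plateau
nor a jump of linear size.
\end{remark}

\paragraph{Idea of the proof.}
The extremal graphs are complete bipartite graphs with one long path attached.
Such a graph has about $\sqrt p$ short cycle lengths, which avoid the path, and
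about $\sqrt p$ long ones, which use it. We recover these two ranges in an
arbitrary graph with at most $2\sqrt p$ cycle lengths.

Chords of equal span form a ladder, whose length can be adjusted in steps of
two. Combining ladders with other chords shows that almost all chords lie on
boundedly many arcs of length $\sqrt p$. The chord graph is dense there, so
many disjoint arcs of the Hamilton cycle can be replaced by shortcuts at once.
If the dense part has $N$ vertices, this gives about $N/2$ long cycle lengths.
Joining the same kind of arcs to each other gives about $2p/N$ short ones, and
$N/2+2p/N\ge2\sqrt p$. The two ranges can merge without forcing about
$2\sqrt p$ lengths only when $n$ is even and less than about $4\sqrt p$.

Near equality yields an almost complete bipartite core and a single long arc.
We then compare the chords meeting that arc with the edges missing from the
bipartite part and with the extra cycle lengths they create.

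The use of chords of equal span comes from \cite{MPRRW}, and adding lengths
over independent sections of the cycle is a basic step in \cite{BGS}. We use a
decomposition into cut-dense pieces as in \cite{CFS} and a random reservoir as
in \cite{RRS}. Simultaneous replacement of disjoint Hamilton arcs, with exact
bookkeeping near a bipartite extremal case, also appears in the rainbow form of
Bondy's theorem due to Chen and Zhang \cite{CZ}. Our lower bounds use no
external results other than the theorems of Menger and Hall and the bounded
differences inequality.

Section~\ref{sec:asym} proves the asymptotic lower bound and
Section~\ref{sec:exact} the exact one. Section~\ref{sec:sharp} gives the
constructions and deduces both theorems.

\section{The asymptotic bound: concentration and shortening}\label{sec:asym}

\begin{proposition}[Asymptotic lower bound]\label{prop:asym}
Let $G$ be a Hamiltonian graph with $n\ge2\sqrt p$ vertices and $p$ chords. As
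$p\to\infty$, we have $s(G)\ge(2-o(1))\sqrt p$ if $n$ is odd, and
$s(G)\ge\min\{2\sqrt p,n/2\}-o(\sqrt p)$ if $n$ is even.
\end{proposition}

From now on $G$ has vertex set $\{1,\dots,n\}$, Hamilton cycle
$C=12\cdots n1$ and $p$ chords. Put
\[
  s=s(G),\qquad t=\sqrt p .
\]
The \emph{length} of a path is its number of edges. An \emph{arc} is a subpath
of $C$, and an \emph{interval} $[x,y]$ is identified with the arc
$x(x+1)\cdots y$. For intervals, $X<Y$ means that every vertex of $X$ precedes
every vertex of $Y$. We write chords as $(x,y)$ with $x<y$, and call $y-x\ge2$
the \emph{span}. A chord of span $d$ lies in a cycle of length $d+1$, so there
are at most $s$ different spans. We often use the inequality
\begin{equation}\label{eq:sumset}
  |L_1+\dots+L_r|\ge1+\sum_{i=1}^r(|L_i|-1)
\end{equation}
for finite nonempty sets of integers.

\subsection{Ladders and path lengths}

\begin{lemma}[Ladder]\label{lem:ladder}
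Let $(x_i,x_i+d)$, $1\le i\le q$, be chords with $x_1<\dots<x_q<x_1+d$. Put
$X=[x_1,x_q]$ and $Y=[x_1+d,x_q+d]$, and let $0\le j\le q$. From the left end
of either interval there is a path in $G[X\cup Y]$ of length $x_q-x_1+j$ that
finishes at the right end of the same interval if $j$ is even, and at the right
end of the other interval if $j$ is odd.
\end{lemma}

\begin{proof}
Move to the right, and change intervals at each of the first $j$ chords. As $X$
and $Y$ are disjoint, no vertex is repeated. The path uses $j$ chords and
$x_q-x_1$ edges of $C$.
\end{proof}

\begin{lemma}[Lengths from many chords]\label{lem:sqrt}
Let $F$ be a set of $e\ge1$ chords.
\begin{enumerate}
\item If an arc $I$ contains both ends of every chord in $F$, then $I\cup F$
contains paths between the ends of $I$ of at least $1+\sqrt e/8$ different
lengths.
\item If the chords of $F$ join intervals $X<Y$, then $G[X\cup Y]$ contains
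paths from the left end of $X$ to the right end of $Y$ of at least $\sqrt e/2$
different lengths. The same holds from the left end of $Y$ to the right end of
$X$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), renumber so that $I$ is an interval. If $F$ has at least $\sqrt e$
different spans, use the paths that move to the right and contain exactly one
chord, together with $I$ itself in (i). Different spans give different lengths.

Otherwise $q\ge\sqrt e$ chords of $F$ have the same span $d$. In (ii) they form
a ladder, and the odd values of $j$ in Lemma~\ref{lem:ladder} give
$\lceil q/2\rceil$ lengths. In (i), group these chords by the value of
$\lfloor x/d\rfloor$, where $x$ is the left end. Keep the groups with even
values or those with odd values, whichever contain at least $q/2$ chords. The
retained groups are ladders that span pairwise disjoint intervals. An interval
spanned by a group of $q'$ chords can be crossed with at least
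$\max\{2,\lceil q'/2\rceil\}\ge1+q'/4$ different lengths. Now
\eqref{eq:sumset} gives $1+q/8$ lengths.
\end{proof}

\subsection{Concentration of the chords}

\begin{lemma}[A dense pair of intervals]\label{lem:box}
For every $K\ge1$ there is $c>0$ such that the following holds for large $f$.
If $F$ is a set of $f$ chords and $s\le K\sqrt f$, then at least $cf$ chords of
$F$ join two intervals, each with at most $\sqrt f$ vertices.
\end{lemma}

\begin{proof}
Put $S=K\sqrt f$. The positive constants $c_1,c_2$ below depend only on $K$.

\step{A common cut.}
Let $R=2000K^2$. Suppose that for every $i$ at most $f/R$ chords
$(x,y)\in F$ satisfy $x\le i<y$. In particular, no vertex is the left end of
more than $f/R$ chords of $F$. Scanning from the left, we find at least $R/4$
disjoint intervals, each containing the left ends of between $2f/R$ and $3f/R$
chords of $F$. At most $f/R$ of these chords leave their interval. By
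Lemma~\ref{lem:sqrt}(i) and \eqref{eq:sumset}, the cycles through the edge $n1$
have at least
\[
  \frac R4\cdot\frac18\sqrt{f/R}=\frac{\sqrt{Rf}}{32}>S
\]
lengths, a contradiction. So there are $i_0$ and a set $F_1\subseteq F$ of
$f_1\ge f/R$ chords, all satisfying $x\le i_0<y$.

\step{A narrow band of spans.}
Put $m=\lfloor f_1/(16S)\rfloor$, so that $c_1\sqrt f\le m\le\sqrt f/16$. At
least $16m$ chords of $F_1$ have a common span $d$. From them form four
consecutive ladders of $4m$ chords each. A chord of $F_1$ meets the intervals
of at most two of these ladders. Hence one ladder, with intervals
$X=[\alpha,\beta]$ and $Y=[\alpha+d,\beta+d]$, is avoided by at least $f_1/2$
chords of $F_1$.

Let $(x,y)$ be such a chord. Lemma~\ref{lem:ladder} gives the following cycles
through it. In each row the first and last steps of the route follow $C$, and
the middle step follows the ladder and uses $j$ of its chords.
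\[
\begin{array}{llll}
 \text{position}&\text{route}&j&\text{cycle length}\\[2pt]
 x<\alpha,\ y<\alpha+d & x\to\alpha\to\beta\to y&\text{even}&(y-x)+j+1\\
 x>\beta,\ y>\beta+d & x\to\alpha+d\to\beta+d\to y&\text{even}&(y-x)+j+1\\
 x<\alpha,\ y>\beta+d & x\to\alpha\to\beta+d\to y&\text{odd}&(y-x)-d+j+1\\
 x>\beta,\ y<\alpha+d & y\to\alpha+d\to\beta\to x&\text{odd}&d-(y-x)+j+1
\end{array}
\]
One row applies to at least $f_1/8$ chords. For each of them take the $m$
smallest permitted values of $j$. Two of these chords whose spans differ by at
least $2m$ then give disjoint sets of $m$ cycle lengths. A maximal set of their
spans with pairwise differences at least $2m$ therefore has at most $S/m$
elements. It follows that there is $F_2\subseteq F_1$ with
\[
  f_2:=|F_2|\ge\frac{f_1}8\cdot\frac mS\ge c_2f
\]
in which any two spans differ by less than $4m$.

\step{Locating the band.}
Let $r$ be a large constant depending on $K$. Cut $[1,i_0]$ into cells of $4m$
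consecutive vertices, the last cell possibly being smaller. If some cell
contains the left ends of $f_2/r$ or more chords of $F_2$, their right ends lie
in an interval with at most $8m\le\sqrt f$ vertices, and we are done.

Otherwise, scanning from the left, form groups of consecutive cells that
contain the left ends of between $f_2/r$ and $2f_2/r$ chords of $F_2$, skipping
one cell after each group. We obtain at least $r/3-1$ groups, and we keep an
odd number $r'\ge r/4$ of them. Let $X_i$ and $Y_i$ be the smallest intervals
containing the left ends and the right ends of the chords in the $i$th group.
Because of the skipped cells,
\[
  X_1<\dots<X_{r'}<Y_1<\dots<Y_{r'} .
\]
Start at $1$ and follow $C$ to $X_1$. Cross from the left end of $X_1$ to the
right end of $Y_1$, follow $C$ to $Y_2$, cross to the right end of $X_2$, and
continue alternately. From $Y_{r'}$ follow $C$ through $n$ back to $1$. By
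Lemma~\ref{lem:sqrt}(ii) and \eqref{eq:sumset}, these cycles have at least
\[
  \frac r4\Bigl(\frac12\sqrt{f_2/r}-1\Bigr)
  \ge\frac{\sqrt{c_2rf}}8-\frac r4
\]
lengths. This exceeds $S$ for a suitable $r$ and large $f$, a contradiction.
\end{proof}

\begin{lemma}[Concentration]\label{lem:conc}
For every $\eps\in(0,1)$ there is $\Lambda\ge1$ such that, if $p$ is large and
$s\le2t$, some union $W$ of at most $\Lambda$ intervals has $|W|\le\Lambda t$
and contains both ends of all but at most $\eps p$ chords.
\end{lemma}

\begin{proof}
While more than $\eps p$ chords remain, apply Lemma~\ref{lem:box} to them with
$K=2/\sqrt\eps$. Add the two intervals to $W$ and discard the chords joining
them. Each round discards at least $c\eps p$ chords, so there are at most
$1/(c\eps)$ rounds.
\end{proof}

\subsection{Two ranges of cycle lengths}

The next lemma splits the chords into pieces. Each piece provides a range of
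short cycles, and all pieces together provide a range of long cycles. The
weight of a piece records whether it supplies one parity or both.

\begin{lemma}[Short and long cycles]\label{lem:ranges}
Let $\eps\in(0,1)$, let $p$ be large, and suppose that $s\le2t$. There are
subgraphs $H_1,\dots,H_M$ of $G$ with pairwise disjoint vertex sets $V_i$,
weights $w_i\in\{\frac12,1\}$ and integers $m_i\ge|V_i|$ with the following
properties, where $N=\sum_i|V_i|$.
\begin{enumerate}
\item We have $\sum_ie(H_i)\ge(1-\eps)p$, and $H_i$ is bipartite if
$w_i=\frac12$.
\item Each $V_i$ is covered by at most $\eps t$ disjoint intervals with $m_i$
vertices in total.
\item Every even integer in $[\eps t,\,m_i-\eps t]$ is a cycle length. If
$w_i=1$, so is every odd integer in this range.
\item Every integer in $[n-N+\eps t,\,n-\eps t]$ with the parity of $n$ is a
cycle length. If some $w_i=1$, so is every integer in this range.
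\end{enumerate}
\end{lemma}

\begin{proof}
Implicit constants in this proof depend only on $\eps$.

\step{Highly connected pieces.}
Take $W$ and $\Lambda$ from Lemma~\ref{lem:conc}, applied with $\eps/4$. Let
$J$ be the graph formed by the chords inside $W$, and put
$\gamma=\eps/(4\Lambda^2)$. Starting with the single part $W$, split a part
into nonempty sets $U',U''$ whenever fewer than $\gamma|U'||U''|$ edges of $J$
join them. When this stops, at most $\gamma|W|^2/2$ edges join different parts,
and at most $\gamma t|W|/2$ edges lie in parts with fewer than $\gamma t$
vertices. Let $V_1,\dots,V_M$ be the other parts. Then $M=O(1)$, and the graphs
$J[V_i]$ contain all but at most $\eps p/2$ chords.

Let $J_i$ be a spanning bipartite subgraph of $J[V_i]$ with as many edges as
possible. It contains at least half of the edges of every cut $(U',U'')$ of
$J[V_i]$, since otherwise moving every vertex of $U'$ to the other side would
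enlarge it. Suppose that a set $S$ separates $J_i$, and let $U'$ be the vertex
set of a smallest component of $J_i-S$. Then
\[
  |U'||S|\ge\tfrac12\gamma|U'|\,|V_i\setminus U'|\ge\tfrac14\gamma|U'||V_i| .
\]
So $J_i$ has connectivity $\Omega(t)$. By Menger's theorem and $|V_i|=O(t)$,
any two vertices of $V_i$ are joined in $J_i$ by $\Omega(t)$ internally
disjoint paths with lengths between $2$ and some constant $L$.

\step{Covering intervals.}
Put $\ell=\lceil\sqrt t\,\rceil$, and cut $W$ into $O(\sqrt t)$ intervals with
at most $\ell$ vertices, called \emph{blocks}. Two vertices are in the same
\emph{class} if they lie on the same side of the same $J_i$ and have the same
parity as integers. Since $|V_i|=\Omega(t)$, we may subdivide $M$ of the blocks
so that, for each $i$, some block $B_i$ has two distinct ends lying in one
class of $V_i$.

Let $U$ be one of the sets $V_i$, or their union. In each block take the first
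uncovered vertex of $U$, and cover the interval from it to the last vertex of
its class in that block. Repeat until $U$ is covered. Each class is used at
most once per block, so this gives $O(\sqrt t)$ disjoint intervals. Each has
even length, possibly zero, and has both ends in one class. Call the family
$\mathcal I_i$ if $U=V_i$, and $\mathcal I$ if $U$ is the union. Note that
$B_i\in\mathcal I$. Let $m_i$ be the number of vertices covered by
$\mathcal I_i$. This gives (ii).

Let $T$ be the set of ends of all intervals in these $M+1$ families, so
$|T|=O(\sqrt t)$. If $J[V_i\setminus T]$ has an edge $e_i$ outside $J_i$, put
$w_i=1$ and $H_i=J[V_i]$. Otherwise put $w_i=\frac12$ and $H_i=J_i$. This loses
at most $|T||W|=o(p)$ further chords, so (i) holds.

\step{A reservoir.}
Mark each block independently with probability $\rho=\eps/(8\Lambda)$. Let $Z$
consist of the vertices of $\bigcup_iV_i\setminus T$ in marked blocks. A
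\emph{link} is a path in some $J_i$ with length between $2$ and $L$ and with
interior in $Z$.

Fix two vertices of $V_i$ and the $\Omega(t)$ paths between them found above.
At most $|T|$ of the paths have an interior vertex in $T$, and each of the
others is a link with probability at least $\rho^L$. Changing the mark of one
block changes the number of links among them by at most $\ell$. The bounded
differences inequality \cite{McD} states that a function of independent
variables, which changes by at most $c_j$ with the $j$th variable, deviates
from its mean by $\lambda$ or more with probability at most
$2\exp(-2\lambda^2/\sum_jc_j^2)$. Here $\sum_jc_j^2=O(t^{3/2})$. A union bound
therefore gives a marking in which any two vertices of any $V_i$ are joined by
$\Omega(t)$ internally disjoint links and, by the same inequality, the marked
blocks have at most $\eps t/4$ vertices.

Also mark every $B_i$ and every block meeting some $e_i$. The marked blocks now
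have at most $\eps t/3$ vertices. Any $O(\sqrt t)$ prescribed pairs, each
within some $V_i$, can be joined greedily by links with disjoint interiors that
avoid any prescribed $O(\sqrt t)$ vertices.

\step{An adjustable connection.}
Every vertex of $V_i$ has $\Omega(t)$ neighbors in $Z$ in the graph $J_i$.
Delete from $J_i[Z\cap V_i]$ the ends of $e_i$, if it exists, and choose a
vertex $z$ of the remaining graph. In this graph there are $\Omega(t^2)$ edges
that meet the neighborhood of $z$ and avoid $z$. They contain a subgraph of
minimum degree $\Omega(t)$, and hence a path $u_0u_1\cdots u_{2\ell}$ in which
every $u_{2j}$ is adjacent to $z$. This gives $u_0$--$z$ paths of lengths
$1,3,\dots,2\ell+1$.

Given distinct $x,y\in V_i\cap T$, link $x$ to $u_0$ and $z$ to $y$. We obtain
$x$--$y$ paths in $J_i$ of lengths $L_0+2j$ for $0\le j\le\ell$, where
$L_0=O(1)$. Together they use $O(\ell)$ interior vertices, all in $Z$. If
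$w_i=1$, we may instead route the connection from $x$ to $u_0$ through $e_i$,
which reverses the parity. We will use the following observation:
\begin{equation}\label{eq:fill}
\parbox{0.84\textwidth}{if integers $\lambda_r$ have the same parity and
$|\lambda_{r+1}-\lambda_r|\le2\ell$ for all $r$, then the numbers
$\lambda_r+2j$, $0\le j\le\ell$, include every integer of that parity between
the first and the last $\lambda_r$.}
\end{equation}

\step{The long cycles.}
Fix $i$. List the intervals of $\mathcal I$ of positive length so that those in
marked blocks come first, and let $r_0$ be the number of the latter. Their
interiors contain $Z$. Join the ends of $B_i$ by an adjustable connection and
the ends of every other listed interval by a link, with all interiors disjoint.
For $r\ge r_0$, replace the first $r$ intervals of $C$ by these paths. The
result is a cycle, with length $\lambda_r+2j$ for any $0\le j\le\ell$.

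We have $\lambda_{r_0}\ge n-\eps t/3$, the last $\lambda_r$ is at most
$n-N+O(\sqrt t)$, and consecutive values differ by at most $\ell+L\le2\ell$.
Each replaced interval has even length, as does every path in a $J_{i'}$
between its ends. Hence $\lambda_r\equiv n\pmod2$, or
$\lambda_r\not\equiv n\pmod2$ throughout if we route through $e_i$. Now
\eqref{eq:fill} proves (iv).

\step{The short cycles.}
Let $I_1,\dots,I_h$ be the intervals of $\mathcal I_i$ in unmarked blocks. They
have at least $m_i-\eps t/3$ vertices, and (iii) is vacuous if $h\le1$. Join
the right end of $I_1$ to the left end of $I_2$ by an adjustable connection.
For $2\le r<h$, link the right end of $I_r$ to the left end of $I_{r+1}$. For
each $2\le r\le h$, a further link from the right end of $I_r$ to the left end
of $I_1$ closes a cycle through $I_1,\dots,I_r$. Write its length as
$\lambda'_r+2j$.

Then $\lambda'_2=O(\sqrt t)$ and $\lambda'_h\ge m_i-\eps t/3$, and consecutive
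values differ by at most $\ell+2L\le2\ell$. Each $I_r$ has even length and has
its ends on one side of $J_i$. So all these cycles are even, or all are odd if
we route through $e_i$. Now \eqref{eq:fill} proves (iii).
\end{proof}

\subsection{Completion of the asymptotic argument}

In the notation of Lemma~\ref{lem:ranges}, put $D=\max_iw_im_i$, and number the
pieces so that $D=w_1m_1$. By part (i),
\begin{equation}\label{eq:product}
  (1-\eps)t^2\le\sum_i\frac{w_i|V_i|^2}2\le\frac{DN}2 .
\end{equation}

\begin{lemma}[Three alternatives]\label{lem:alt}
Let $\eps$ be small, let $p$ be large, and suppose that $s\le2t\le n$. Then one
of the following holds, with absolute implicit constants.
\begin{enumerate}
\item Every $w_i$ equals $\frac12$, and $s\ge D+N/2-O(\eps t)$.
\item The order $n$ is even, and $s\ge n/2-O(\eps t)$.
\item We have $s\ge2t+(n-2t)^2/(2n)-O(\eps t)$.
\end{enumerate}
\end{lemma}

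\begin{proof}
Suppose first that every $w_i=\frac12$. Lemma~\ref{lem:ranges} provides
$D-O(\eps t)$ short lengths from the first piece and $N/2-O(\eps t)$ long
lengths. If $n$ is odd or $m_1+N\le n$, the two sets are disjoint, which gives
(i). Otherwise they contain all but $O(\eps t)$ of the even integers up to $n$,
which gives (ii).

Now suppose that some $w_i=1$. There are then $N-O(\eps t)$ long lengths. If
$m_1+N\le n$, then by \eqref{eq:product}
\[
  s\ge D+N-O(\eps t)\ge2\sqrt2\,t-O(\eps t)>2t,
\]
a contradiction. So $m_1+N>n$. If $w_1=1$, then $s\ge n-O(\eps t)$. If
$w_1=\frac12$, then $s\ge N+(n-N)/2-O(\eps t)$, while $D\le n/2$ and
\eqref{eq:product} give $N\ge4(1-\eps)t^2/n$. Since $n\ge2t$, both cases give
$s\ge n/2+2t^2/n-O(\eps t)$, which is (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:asym}]
We may assume that $s\le2t$. In alternative (i) of Lemma~\ref{lem:alt},
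\eqref{eq:product} gives $D+N/2\ge\sqrt{2DN}\ge2(1-\eps)t$. So
$s\ge2t-O(\eps t)$ unless alternative (ii) holds. As $\eps$ can be arbitrarily
small, the proposition follows.
\end{proof}

\section{Stability at the exact threshold}\label{sec:exact}

\begin{proposition}[Exact lower bound]\label{prop:exact}
Fix $\eta>0$. If $p$ is large and \eqref{eq:range} holds, then every
Hamiltonian graph with $n$ vertices and $p$ chords has more than $2\sqrt p$
cycle lengths.
\end{proposition}

Suppose that this fails. Throughout the section we consider a sequence of
graphs satisfying \eqref{eq:range} with $p\to\infty$ and $s\le2t$, and
asymptotic notation refers to this sequence. An estimate proved for every
choice of a path or vertex is uniform in that choice, since it applies to a
worst choice in each graph. Note that $n-2t\ge\eta t$.

\subsection{The bipartite core}

Let $\mathcal L_0$ be the set of even integers in $[0,2t]$, and let
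$\mathcal L_1$ be the set of integers in $[n-2t,n]$ with the parity of $n$. By
\eqref{eq:range}, these sets have opposite parities or are at distance at least
$\eta t$.

\begin{lemma}[The core]\label{lem:core}
There are disjoint sets $A,B$, each of size $t+o(t)$, such that every vertex of
either set is adjacent to all but $o(t)$ vertices of the other. The subgraph of
$C$ induced by $A\cup B$ has $o(t)$ components, and only $o(t)$ cycle lengths of
$G$ lie outside $\mathcal L_0\cup\mathcal L_1$.
\end{lemma}

\begin{proof}
Apply Lemmas~\ref{lem:ranges} and~\ref{lem:alt} with $\eps$ tending to zero
sufficiently slowly. Alternatives (ii) and (iii) contradict \eqref{eq:range}
and $s\le2t$. Hence every $H_i$ is bipartite and $D+N/2\le2t+o(t)$. Together
with \eqref{eq:product}, this gives $D=t+o(t)$ and $N=2t+o(t)$. The two ranges
in Lemma~\ref{lem:ranges} thus supply $2t-o(t)$ cycle lengths in
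$\mathcal L_0\cup\mathcal L_1$, which leaves only $o(t)$ others.

By \eqref{eq:product}, $\sum_i|V_i|^2\ge(4-o(1))t^2$. So some $V_j$ has
$2t+o(t)$ vertices, the other pieces have $o(t)$ vertices in total, and
$e(H_j)\ge(1-o(1))t^2$. The sides of $H_j$ therefore have size $t+o(t)$, and
only $o(t^2)$ edges between them are missing. Deleting $o(t)$ vertices gives
$A$ and $B$. Finally, $A\cup B$ is covered by $o(t)$ intervals with
$m_j\le2D=2t+o(t)$ vertices in total. This bounds the number of components.
\end{proof}

We call $A\cup B$ the \emph{core}. A \emph{core path} uses only edges between
$A$ and $B$.

\begin{lemma}[Paths in the core]\label{lem:paths}
Let $A'\subseteq A$ and $B'\subseteq B$ omit $o(t)$ vertices, and let $j\ge2$.
If two vertices $u,v$ are joined by a path of length $j$ in the complete
bipartite graph with sides $A',B'$, then they are joined by a core path of
length $j$ within $A'\cup B'$.
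\end{lemma}

\begin{proof}
Let $\Delta=o(t)$ bound the number of non-neighbors that a core vertex has on
the other side. Suppose that $u,v\in A'$, and choose distinct vertices
$u=u_0,u_1,\dots,u_{j/2}=v$ in $A'$. We need distinct common neighbors in $B'$
for the $j/2\le|B'|$ consecutive pairs. Each pair has at least
$|B'|-2\Delta\ge2\Delta$ common neighbors, and each vertex of $B'$ is a common
neighbor of all but at most $2\Delta$ pairs. So Hall's condition holds, both
for sets of at most $2\Delta$ pairs and for larger sets.

The case $u,v\in B'$ is symmetric. If $u\in A'$ and $v\in B'$, apply the first
case to $u$ and a neighbor of $v$ in $A'\setminus\{u\}$, with $v$ deleted from
$B'$.
\end{proof}

\subsection{One long arc}

An \emph{ear} is a path with two distinct ends in the core and no interior
vertex in the core. A single edge is allowed. The ear is \emph{even} if its
length has the parity of the core paths between its ends, and \emph{odd}
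otherwise.

\begin{lemma}[Two kinds of ear systems]\label{lem:ears}
Let $F$ be a union of $o(t)$ edge-disjoint ears whose components are paths.
Either $e(F)=o(t)$ and the number of odd ears is even, or $e(F)=n-2t+o(t)$ and
the number of odd ears has the parity of $n$.
\end{lemma}

\begin{proof}
Using Lemma~\ref{lem:paths}, join the components of $F$ into a single path by
core paths of length $2$ or $3$. This path has $o(t)$ core vertices. Closing it
by Lemma~\ref{lem:paths} gives cycles of all lengths of one parity from
$e(F)+o(t)$ to $e(F)+2t-o(t)$. That parity is the parity of the number of odd
ears.

All but $o(t)$ of these lengths lie in $\mathcal L_0\cup\mathcal L_1$. They
cannot meet both sets, because the sets have opposite parities or are at
distance at least $\eta t$. So they agree with one of the two sets up to $o(t)$
elements, and the lemma follows.
\end{proof}

Call a vertex \emph{heavy} if it has at least $t/1000$ neighbors in the core,
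and \emph{light} otherwise. Core vertices are heavy. A \emph{bridge} is a path
with two distinct heavy ends and a light, possibly empty, interior.

\begin{lemma}[The long arc]\label{lem:arc}
There are heavy vertices $a,b$ that divide $C$ into two arcs $\Gamma$ and $Q$
with the following properties.
\begin{enumerate}
\item The arc $\Gamma$ is a bridge of length $g=n-2t+o(t)$, and $Q$ has
$h=2t+o(t)$ vertices.
\item The graph $H=G[V(Q)]$ is bipartite, with $A$ and $B$ on opposite sides.
\item Let $E$ be a bridge, and let $P$ be any path in $H$ between its ends.
Either $E$ is \emph{short}, meaning that $e(E)=o(t)$ and $e(E)+e(P)$ is even,
or $E$ is \emph{long}, meaning that $e(E)=g+o(t)$ and
$e(E)+e(P)\equiv n\pmod2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The core divides $C$ into ears. By Lemma~\ref{lem:core}, only $o(t)$ of them
have more than one edge, and these have total length $n-2t+o(t)$. Add them one
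at a time and apply Lemma~\ref{lem:ears} to each partial union. The total
length jumps from $o(t)$ to $n-2t+o(t)$ in a single step. Thus one ear
$\Gamma_0$ has length $n-2t+o(t)$, and all the other ears of $C$ have length
$o(t)$ and are even.

Suppose that an interior vertex of $\Gamma_0$ has a core neighbor other than
the ends of $\Gamma_0$. This edge forms an ear with each of the two resulting
subpaths of $\Gamma_0$. By Lemma~\ref{lem:ears}, the vertex is within distance
$o(t)$ of an end of $\Gamma_0$. In particular this holds for every heavy vertex
of $\Gamma_0$. Let $\Gamma$ be the arc between consecutive heavy vertices that
contains the middle of $\Gamma_0$, and let $Q$ be the complementary arc. This
gives (i). Only $o(t)$ vertices of $Q$ lie outside the core.

Color the vertices of $Q$ alternately with two colors. Since all ears of $C$
other than $\Gamma_0$ are even, $A$ receives one color and $B$ the other. Let
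$x$ be a heavy vertex outside the core, and follow $Q$ from $x$ until a core
vertex $x^*$ is reached. If $x$ had a core neighbor $w\ne x^*$ of its own
color, then $wx\cdots x^*$ would be an odd ear of length $o(t)$, contrary to
Lemma~\ref{lem:ears}. So $x$ has at least $t/1000-1$ core neighbors of the
opposite color.

Consequently every bridge extends to an ear by adding, at each end outside the
core, an edge to a core vertex of the opposite color. Lemma~\ref{lem:ears} now
gives (iii) for every properly colored path $P$.

Finally, suppose that $xy$ is a monochromatic edge of $H$, with $x$ before $y$
on $Q$. Extend it backwards from $x$ and forwards from $y$ along $Q$, stopping
as soon as heavy vertices are reached. This gives a bridge of length $o(t)$
with exactly one monochromatic edge, which we have just excluded. Hence (ii)
holds, and every path in $H$ is properly colored.
\end{proof}

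\subsection{The basic cycle lengths}

\begin{lemma}[Paths and cycles in $H$]\label{lem:basic}
The graph $H$ has the following properties.
\begin{enumerate}
\item Any two heavy vertices are joined by a path of each length $3\le j\le t$
whose parity is permitted by the bipartition.
\item There is a cycle of every even length from $4$ to $h$, and an $a$--$b$
path of every length $j\equiv h-1\pmod2$ with $3\le j\le h-1$.
\item If $h$ is odd and every vertex of $H$ is heavy, then each of $a,b$ is
joined to every other vertex of $H$ by a path of length at least $h-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose distinct core neighbors of the two vertices, other than the
vertices themselves. If $j=3$, choose them adjacent. Otherwise join them by
Lemma~\ref{lem:paths}. This also gives the lengths up to $t$ in (ii), where for
the cycles we close a core path with an edge between $A$ and $B$.

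For greater lengths, let $F$ consist of the edges of $Q$ that have an end
outside the core. It is a union of disjoint paths with $o(t)$ vertices in
total, it covers all vertices of $H$ outside the core, and the ends of its
components are heavy. Moreover, $a$ and $b$ are not interior vertices of $F$
and do not lie in the same component.

Extend the ends outside the core by one edge into the core, and join the
components by core paths of length $2$ or $3$. For a cycle, join them into one
path with both ends in the core. For an $a$--$b$ path, join them into two
disjoint paths, one starting at $a$ and one at $b$, both finishing in the core.
Only $o(t)$ vertices have been used, and all unused vertices of $H$ lie in the
core. Lemma~\ref{lem:paths} therefore completes the cycle or path to any length
above $t$ that the sizes of the two sides of $H$ allow. Since $Q$ is a Hamilton
$a$--$b$ path of $H$, they allow all lengths in (ii).

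For (iii), use the same construction with the prescribed ends, treating each
vertex outside the core as a one-vertex component. As $a$ and $b$ lie on the
larger side of $H$, the sizes of the sides allow length $h-1$ or $h-2$.
\end{proof}

Call a cycle length \emph{low} if it is even and at most $2t+o(t)$, and
\emph{high} if it has the parity of $n$ and is at least $g-o(t)$. By
\eqref{eq:range}, no length is both. Put
\[
  k=\lfloor h/2\rfloor-1=t+o(t).
\]
Lemma~\ref{lem:basic}(ii) gives the $k$ low lengths $4,6,\dots,2k+2$. With
$\Gamma$ it also gives $k$ high lengths, each at least $g+3$. Every other cycle
length is called \emph{extra}. In particular, a low length above $2k+2$ and a
high length at most $g+2$ are extra. Write
\[
  s=2k+r,
\]
where $r\ge0$ is the number of extra lengths. Since $s\le2t$, we have $r=o(t)$.

\subsection{The stray chords}

A chord is \emph{stray} if it has an end in the interior of $\Gamma$. Let $q$
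be the number of stray chords, and let $\mu$ be the number of nonadjacent pairs
on opposite sides of $H$. As $p=e(H)-(h-1)+q$, we have the exact identity
\begin{equation}\label{eq:identity}
  p=\begin{cases}
     k^2-\mu+q,& h=2k+2,\\
     k^2+k-\mu+q,& h=2k+3.
    \end{cases}
\end{equation}
Let $\mu'\le\mu$ count those nonadjacent pairs that consist of a light vertex
of $H$ and a core vertex other than $a,b$. If $H$ has $u$ light vertices, then
\begin{equation}\label{eq:light}
  \mu'\ge uk/2 .
\end{equation}

\begin{lemma}[Counting stray chords]\label{lem:stray}
The stray chords have the following properties.
\begin{enumerate}
\item If one has both ends on $\Gamma$, there is an extra length. If in
addition $a,b$ have a common neighbor in $H$, there is an extra length other
than $g+2$.
\item If $zw$ is a stray chord with $w$ in the interior of $Q$, then $z$ is
within distance $o(t)$ of $a$ or $b$ along $\Gamma$.
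\item We have $q\le(r+1)k/10+\mu'/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Chords within $\Gamma$.}
Suppose that $q_1\ge1$ stray chords have both ends on $\Gamma$. By
Lemma~\ref{lem:sqrt}(i), there are $a$--$b$ bridges on $V(\Gamma)$ with at least
$\sqrt{q_1}/8$ different lengths $g'$, where $2\le g'<g$. A short one forms
with $Q$ a cycle of low length $g'+h-1>2k+2$. A long one has
$g'\equiv g\pmod2$, so $g'\le g-2$. Close it with a fixed $a$--$b$ path in $H$
of length $\lambda\le4$, taking $\lambda=2$ if possible. This gives the high
length $g'+\lambda\le g+2$, which is at most $g$ when $\lambda=2$. Different
values of $g'$ give different extra lengths. This proves (i), and also
\[
  q_1\le64r^2=o(k)\,r .
\]

\step{Chords from $\Gamma$ to $Q$.}
Let $zw$ be as in (ii). Starting at $w$, follow $Q$ until a heavy vertex is
reached, choosing the direction so that this vertex is neither $a$ nor $b$.
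This takes $o(t)$ steps, and none if $w$ is heavy. Together with $zw$ and the
two subpaths of $\Gamma$ at $z$, we obtain two bridges. Each is short or long,
so (ii) follows. In particular, at most $o(t)\,u\le\mu'/2$ stray chords end at
light vertices of $H$.

Suppose that $w$ is heavy and that $z$ is at distance $i=o(t)$ from $a$, say.
The bridge from $w$ through $z$ to $b$ is long and has length $g-i+1$. By
Lemma~\ref{lem:basic}(i), every integer in $[g-i+5,g+2]$ with the parity of $n$
is an extra length. Hence $i\le2r+3$. So there are at most $2(2r+3)$ choices
for $z$, and each has at most $t/1000+o(t)$ heavy neighbors. This accounts for
at most $(r+1)k/100$ chords. Adding the three bounds proves (iii).
\end{proof}

\subsection{Completion at the exact threshold}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
The assumption $s\le2t$ says that
\begin{equation}\label{eq:assume}
  p\ge k^2+kr+r^2/4 .
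\end{equation}

\step{Even $h$.}
By \eqref{eq:identity} and \eqref{eq:assume}, $q\ge\mu+kr$.
Lemma~\ref{lem:stray}(iii) then forces $r=0$ and $\mu\le k/5$. Thus $H$ has no
light vertex, by \eqref{eq:light}, and any two vertices on the same side of $H$
have a common neighbor. By Lemma~\ref{lem:stray}(i), no stray chord has both
ends on $\Gamma$. The vertices $a,b$ lie on opposite sides and are nonadjacent,
since otherwise $g+1$ would be an extra length.

Let $zw$ be a stray chord, with $z$ at distance $i=o(t)$ from $a$ along
$\Gamma$. The long bridge from $w$ through $z$ to $b$ can be closed by a path
of length at most $3$ in $H$. This gives a high length at most $g-i+4$. Since
$r=0$, we must have $i=1$. The bridge then has length $g$, so $w$ lies on the
same side as $a$ by Lemma~\ref{lem:arc}(iii). The pair $wb$ is nonadjacent,
again because $g+1$ is not a cycle length. Symmetrically, a stray chord $zw$
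with $z$ near $b$ gives the nonadjacent pair $aw$.

These pairs are distinct for distinct chords, and none of them is $ab$. Hence
$\mu\ge q+1$, contradicting $q\ge\mu$.

\step{Odd $h$.}
Now $a,b$ lie on the larger side of $H$, and the smaller side has $k+1$
vertices. Put $\theta=1$ if $a,b$ have a common neighbor in $H$, and $\theta=0$
otherwise. If $\theta=1$, then $g+2$ is an extra length. If $\theta=0$, then
every vertex on the smaller side misses $a$ or $b$. Thus
\[
  r\ge\theta,\qquad \mu\ge\mu'+(1-\theta)(k+1).
\]
Combining this with \eqref{eq:identity} and \eqref{eq:assume}, we obtain
\[
  q\ge\mu+k(r-1)+r^2/4>\mu'+k(r-\theta).
\]
Lemma~\ref{lem:stray}(iii) forces $r=\theta$ and $\mu'<2k/5$. Hence $H$ has no
light vertex, and $q\ge1$.

By Lemma~\ref{lem:stray}(i) and $r=\theta$, no stray chord has both ends on
$\Gamma$. So there is a stray chord $zw$ with $w$ in the interior of $Q$ and
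with $z$ near $a$, say. The bridge from $a$ through $z$ to $w$ is short and has
at least two edges. By Lemma~\ref{lem:basic}(iii), it lies in a cycle of low
length at least $h>2k+2$. This is an extra length different from the high
length $g+2$ that occurs when $\theta=1$. So $r>\theta$, a contradiction.
\end{proof}

\section{Extremal examples and sharpness}\label{sec:sharp}

The first construction below gives the upper bound in \eqref{eq:old}, as in
\cite{MPRRW}. Its unbalanced version supplies the odd values of
$\lfloor2\sqrt p\rfloor+1$.

\begin{proposition}[Upper bounds]\label{prop:upper}
For $1\le p\le n(n-3)/2$ we have $s(n,p)\le\lfloor2\sqrt p\rfloor+1$. If $n$ is
even and $n+p\le n^2/4$, then also $s(n,p)\le n/2-1$.
\end{proposition}

\begin{proof}
Deleting chords preserves Hamiltonicity and creates no cycle lengths, so it
suffices to find examples with at least $p$ chords. The graph $K_{n/2,n/2}$
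proves the second assertion. For the first, put
$\sigma=\lfloor2\sqrt p\rfloor+1$, so that $4p<\sigma^2$. If $n\le\sigma+2$,
then $s(n,p)\le n-2\le\sigma$. Assume that $n\ge\sigma+3$.

If $\sigma=2k$, replace one edge of $K_{k+1,k+1}$ by a path of length
$g=n-2k-1\ge2$. The resulting graph is Hamiltonian and has $k^2-1\ge p$ chords.
Its cycle lengths are among
\[
  4,6,\dots,2k+2\qquad\text{and}\qquad g+3,g+5,\dots,g+2k+1,
\]
so there are at most $2k$ of them.

If $\sigma=2k+1$, join two vertices on the larger side of $K_{k+1,k+2}$ by a
new path of length $g=n-2k-2\ge2$. This graph is Hamiltonian and has
$k^2+k\ge p$ chords. Its cycle lengths are among
\[
  4,6,\dots,2k+2\qquad\text{and}\qquad g+2,g+4,\dots,g+2k+2,
\]
so there are at most $2k+1$ of them.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:exact} and~\ref{thm:asym}]
Theorem~\ref{thm:exact} follows from Propositions~\ref{prop:exact}
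and~\ref{prop:upper}. In Theorem~\ref{thm:asym}, the hypothesis
$n+p\le n^2/4$ implies $n\ge2\sqrt p$. So Proposition~\ref{prop:asym} applies,
and Proposition~\ref{prop:upper} gives the matching upper bounds.
\end{proof}

\paragraph{The remaining exact values.}
Some lower bound on $p$ is needed in Theorem~\ref{thm:exact}, since an even
cycle with one diameter has only two cycle lengths. Outside the range
\eqref{eq:range} and below Bondy's threshold, our results determine $s(n,p)$
only asymptotically. For odd $n$, the theorem of H\"aggkvist, Faudree and
Schelp gives $s(n,p)=n-2$ when $p\ge(n-3)^2/4$, which is exactly where
$\lfloor2\sqrt p\rfloor+1$ reaches $n-2$. This suggests that
\[
  s(n,p)=\min\{\lfloor2\sqrt p\rfloor+1,\;n-2\}
\]
for all odd $n$ and large $p$. We have not proved this for
$n=(2+o(1))\sqrt p$. For even $n$ on the plateau, the size of $n/2-s(n,p)$
remains open.

\end{document}
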